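\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\Sp{\mathbb{S}^d_+}
\def\Ac{\mathcal{A}}
\def\Bc{\mathcal{B}}
\def\Dc{\mathcal{D}}
\def\Gc{\mathcal{G}}
\def\Tc{\mathcal{T}}
\def\DD{\mathfrak{D}}
\def\dd{\mathsf{d}}
\def\eps{\varepsilon}
\def\tr{\mathrm{tr}}
\def\Var{\mathrm{Var}}

\begin{document}

\title{Prescribing the law of the characteristics of an It\^o process, and degenerate relaxed controls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask for an It\^o process with given one-dimensional marginals whose drift and covariance have a given conditional law, given the current position. The conditional means must satisfy the Fokker--Planck equation. We show that nothing more is required if, at almost every point, either the mean covariance is invertible, or the covariance is not random and the drift fluctuates within its range. The data are only Borel and integrable, and the values taken by the covariance may be singular. We also show that no weaker pointwise condition invariant under linear maps is sufficient. For real martingales the condition always holds, which gives an unconditional converse to Gy\"ongy's theorem. As another consequence, Filippov's convexity condition can be dropped from existence theorems in mean field games and mean field control for several classes of degenerate dynamics.
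\end{abstract}

\noindent{\bf Key words:} Markovian projection, superposition principle, degenerate Fokker--Planck equation, relaxed control, purification, fake Brownian motion.

\medskip
\noindent{\bf MSC Classification:} 60H10, 60G44, 35Q84, 49J55, 49N80.

\section{Introduction}

Let $X$ be an It\^o process in $\R^d$ with integrable drift $b_t$ and covariance $c_t=d\langle X\rangle_t/dt$. Its one-dimensional laws $\mu_t$ solve the Fokker--Planck equation
\begin{equation}\label{FP}
\partial_t\mu+\sum_i\partial_i(\bar b_i\mu)-\frac12\sum_{i,j}\partial_{ij}(\bar c_{ij}\mu)=0,\qquad (\bar b,\bar c)(t,x)=\E[(b_t,c_t)\,|\,X_t=x].
\end{equation}
By the theorem of Gy\"ongy \cite{gyo}, extended to degenerate coefficients by Brunick and Shreve \cite{bs}, the laws $\mu_t$ are also those of a diffusion with coefficients $(\bar b,\bar c)$. The superposition principle of Figalli \cite{fig} and Trevisan \cite{tre} shows that every solution of \eqref{FP} with integrable coefficients arises in this way. These results describe the possible conditional means of the characteristics, and leave aside their conditional laws. Given $(\mu_t)$ and a family of laws $\pi_{t,x}$ whose means satisfy \eqref{FP}, is there an It\^o process such that
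\begin{equation}\label{question}
X_t\sim\mu_t\qquad\mbox{and}\qquad \mathrm{Law}\big((b_t,c_t)\,|\,X_t=x\big)=\pi_{t,x}\ ?
\end{equation}

For martingales, this is a way of inverting the Markovian projection. Martingales which share the marginals of Brownian motion have been built by several methods, see \cite{hk,ole,blps}. Jourdain and Zhou \cite{jz} and Lacker, Shkolnikov and Zhang \cite{lsz} invert the projection with a stochastic volatility factor, respectively for a finite-state factor of small range and in a stationary regime. In those two works the dynamics of the factor are given and the conditional law of the volatility is an output. In \eqref{question} that law is the datum.

The same question arises in stochastic control. Compactness methods \cite{enj,hl,ks} produce relaxed controls, which use a probability $q(t,x,da)$ on the set of actions at each point. One then has to replace $q$ by a true action. In a mean field game or a McKean--Vlasov control problem this must be done without changing $(\mu_t)$. Lacker \cite[Theorem 3.7]{l15}, \cite[Theorem 2.3]{l17} achieves it under the convexity condition of Filippov \cite{fil}, by selecting an action whose coefficients are $(\bar b,\bar c)$. That condition fails, for instance, as soon as the coefficients take finitely many values and depend on the action. A positive answer to \eqref{question} needs no convexity, since the actions themselves are reproduced with their frequencies.

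The answer is not always positive. A process which stays at the origin cannot have velocities $\pm1$ with equal probabilities. In this paper we determine which pointwise conditions on $\pi_{t,x}$ guarantee a solution. Call a law $\pi$ of characteristics $(b,c)$, with mean $(\bar b,\bar c)$, {\it regular} if
\[
\bar c\mbox{ is invertible,}\qquad\mbox{or}\qquad c=\bar c\ \mbox{ and }\ b-\bar b\in\mathrm{Range}(\bar c)\quad\pi\mbox{-a.s.}
\]
Our first result (Theorem \ref{main}) solves \eqref{question} when almost every $\pi_{t,x}$ is regular. No continuity, boundedness or uniform ellipticity is assumed, and $\pi_{t,x}$ may be carried by singular matrices. The characteristics are functions of time, of the position, and of one additional absolutely continuous real process. Our second result (Theorem \ref{sharp}) is the converse: for every law $\pi$ which is not regular, there is an unsolvable instance of \eqref{question} in which all the $\pi_{t,x}$ are linear images of $\pi$. To our knowledge, both results are new.

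The existence proof splits the population again and again into two groups, which use different actions and exchange particles at a bounded rate. By duality, a useful splitting exists if smooth functions satisfy a weak bound on their Hessian in terms of the $L^1$ norm of the generator. Bounds of this type go back to Evans \cite{eva} and Lin \cite{lin} in the uniformly elliptic case. Here we need one in which ellipticity is known only on a measurable set, and we derive it by the method of sliding paraboloids \cite{tso,sav,wan}. The successive splittings are then stored in faster and faster oscillations of a single variable, as in convex integration \cite{ms}. Letting an auxiliary state variable carry the action is also the principle of control randomization \cite{kp}.

Section 2 formulates the problem and the assumption. Section 3 constructs the process, and Section 4 proves that the assumption cannot be weakened. Section 5 contains the applications to martingales and to mean field problems, and Section 6 lists some remaining questions. The appendix recalls two results on Fokker--Planck equations and proves the lemma on paraboloids.

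\section{Flows and their realizations}

We fix $T<\infty$ and a Polish space $A$ of actions, and we use the following notation.
\begin{itemize}
\item $Q=[0,T)\times\R^d$ and $\Tc=C_c^\infty(Q)$. Elements of $\Tc$ need not vanish at $t=0$.
\item $\Sp$ is the set of symmetric nonnegative matrices, and $|\cdot|$ is the Euclidean or the operator norm.
\item $D$ is the gradient in $x$, and $|\DD\psi|=|D\psi|+|D^2\psi|$.
\item $\|\cdot\|_\rho$ is the norm of $L^1(\rho)$.
\end{itemize}
The data consist of three objects.
\begin{enumerate}
\item Borel {\it coefficients} $(b,c):Q\times A\to\R^d\times\Sp$, with generator
\[
\Ac\psi(t,x,a)=\partial_t\psi+b(t,x,a)\cdot D\psi+\tfrac12\tr\big(c(t,x,a)D^2\psi\big).
\]
\item A weakly continuous family $(\mu_t)_{0\le t\le T}$ of probabilities on $\R^d$. We set $p=dt\,\mu_t(dx)$.
\item A Borel probability kernel $q(t,x,da)$ on $A$. We set $m=p(dt,dx)\,q(t,x,da)$.
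\end{enumerate}
We call these data a {\it flow} if
\begin{equation}\label{flow}
\int(|b|+|c|)\,dm<\infty\qquad\mbox{and}\qquad\int\Ac\psi\,dm+\int\psi(0,\cdot)\,d\mu_0=0,\quad\psi\in\Tc .
\end{equation}
The {\it local law} $\pi_{t,x}$ is the image of $q(t,x,\cdot)$ under $(b,c)(t,x,\cdot)$, and $(\bar b,\bar c)(t,x)$ is its mean. Thus \eqref{flow} is the weak form of \eqref{FP}.

A {\it realization} of the flow is a pair $(X,\alpha)$ on some filtered probability space, with $X$ continuous and adapted and $\alpha$ progressively measurable with values in $A$, such that
\begin{equation}\label{real1}
X_t-X_0-\int_0^tb(s,X_s,\alpha_s)ds\ \mbox{ is a local martingale with bracket }\int_0^tc(s,X_s,\alpha_s)ds,
\end{equation}
\begin{equation}\label{real2}
X_t\sim\mu_t\ \mbox{ for all }t,\qquad (X_t,\alpha_t)\sim\mu_t(dx)q(t,x,da)\ \mbox{ for a.e. }t.
\end{equation}
If $c=\sigma\sigma^\top$, then \eqref{real1} says that $dX_t=b\,dt+\sigma\,dW_t$ on an extension of the space. Problem \eqref{question} is the case where $A=\R^d\times\Sp$ and $(b,c)(t,x,a)=a$. By It\^o's formula, every controlled process with integrable characteristics defines a flow, whether the control is strict or relaxed.

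A probability $\pi$ on $\R^d\times\Sp$ with finite mean $(\bar b,\bar c)$ is {\it regular} if at least one of the following holds:
\begin{itemize}
\item[(R1)] $\bar c$ is invertible;
\item[(R2)] $c=\bar c$ and $b-\bar b\in\mathrm{Range}(\bar c)$, $\pi$-a.s.
\end{itemize}
Our only assumption on the flow is:

\medskip
\noindent{\bf (H)}\qquad The local law $\pi_{t,x}$ is regular for $p$-almost every $(t,x)$.
\medskip

Both alternatives may occur on sets of positive measure, and the rank of $\bar c$ may vary.

\begin{Remark}\label{memory}
In general $\alpha_t$ cannot be a function of $(t,X_t)$, even if we only prescribe the laws of $X_t$. Take $d=1$, $b=0$, $A=\{0,2\}$, $c=a$, $q$ uniform, and let $\mu_t$ be the centered Gaussian law with variance $t$ and density $\gamma_t$. A feedback $k(t,x)\in\{0,2\}$ with these marginals would satisfy $\partial_{xx}((k-1)\gamma_t)=0$ for a.e.\ $t$. An integrable affine function vanishes, so $k=1$ a.e., which is absurd.
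\end{Remark}

\section{Existence by successive splitting}

\subsection{Estimates for a linear operator}

In this paragraph $\rho$ is a finite Borel measure on $Q$, and $L=\partial_t+b_L\cdot D+\frac12\tr(c_LD^2)$ has $\rho$-integrable Borel coefficients $(b_L,c_L):Q\to\R^d\times\Sp$. We assume that, for some $N_0\ge0$,
\begin{equation}\label{sub}
\int L\psi\,d\rho\le N_0\int\psi\,d\rho\qquad\mbox{for all nonnegative }\psi\in\Tc.
\end{equation}

\begin{Lemma}\label{kato}
For $\psi\in\Tc$, $N\ge N_0$ and $\kappa>0$,
\begin{align}
(N-N_0)\|\psi\|_\rho&\le\|N\psi-L\psi\|_\rho,\label{diss}\\
\rho\{D\psi\cdot c_LD\psi\ge\kappa^2\}&\le\|L\psi\|_\rho+(N_0+6\kappa^{-2})\|\psi\|_\rho.\label{grad}
\end{align}
\end{Lemma}
\noindent{\bf Proof.} Let $\Phi(y)=\sqrt{y^2+s^2}-s$ with $s>0$. Applying \eqref{sub} to $\Phi(\psi)$ gives
\[
\int\Big(\Phi'(\psi)L\psi+\tfrac12\Phi''(\psi)\,D\psi\cdot c_LD\psi\Big)d\rho\le N_0\|\psi\|_\rho.
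\]
Since $|\Phi'|\le1$ and $\Phi''\ge0$, we get $\|N\psi-L\psi\|_\rho\ge N\int\Phi'(\psi)\psi\,d\rho-N_0\|\psi\|_\rho$, and \eqref{diss} follows as $s\to0$. Next take $s=\kappa^2/6$. Then $\frac12\kappa^2\Phi''\ge1$ on $[-s,s]$, so the part of the set in \eqref{grad} where $|\psi|\le s$ has measure at most $\|L\psi\|_\rho+N_0\|\psi\|_\rho$. The rest has measure at most $\|\psi\|_\rho/s$. \qed

\medskip
We shall use the following duality. Let $\tilde m$ be a finite measure on $Q\times A$, or on $Q$, whose marginal on $Q$ is $\rho$, and let $\Bc:\Tc\to L^1(\tilde m)$ be linear. Denote by $\Dc_N(\tilde m,\Bc)$ the set of Borel functions $\theta$ with $|\theta|\le1$ for which there is a Borel function $g$ on $Q$ with $|g|\le N$ and
\[
\int\theta\,\Bc\psi\,d\tilde m=\int g\psi\,d\rho,\qquad\psi\in\Tc.
\]
Then, for $\phi\in L^1(\tilde m)$,
\begin{equation}\label{dual}
\max_{\theta\in\Dc_N(\tilde m,\Bc)}\int\theta\phi\,d\tilde m=\inf_{\psi\in\Tc}\Big(\|\phi+\Bc\psi\|_{\tilde m}+N\|\psi\|_\rho\Big).
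\end{equation}
This is the Hahn--Banach formula for the distance from $(\phi,0)$ to the subspace $\{(\Bc\psi,\psi):\psi\in\Tc\}$ of $L^1(\tilde m)\times L^1(\rho)$, with norm $\|\cdot\|_{\tilde m}+N\|\cdot\|_\rho$.

\begin{Lemma}\label{scalar}
The set $\bigcup_N\Dc_N(\rho,L)$ is dense in $\{\eta:|\eta|\le1\}$ for the norm $\|\cdot\|_\rho$.
\end{Lemma}
\noindent{\bf Proof.} The set is convex. By separation, it suffices to show that the supremum of $\int\eta\phi\,d\rho$ over it is at least $\|\phi\|_\rho$ for every bounded $\phi$. Both quantities are continuous in $\phi\in L^1(\rho)$, so we may assume $\phi\in\Tc$. Applying \eqref{diss} to $\psi-\phi/N$, we obtain
\[
\|\phi+L\psi\|_\rho+2N\|\psi\|_\rho\ge(1-N_0/N)\|\phi\|_\rho-\|L\phi\|_\rho/N,\qquad\psi\in\Tc.
\]
We conclude by \eqref{dual}, letting $N\to\infty$. \qed

\medskip
We turn to the estimate of the Hessian. For $\Lambda\ge1$, let
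\[
\Gc_\Lambda=\{(b,c):|b|\le\Lambda,\ \Lambda^{-1}I\le c\le\Lambda I\},
\]
and let $\dd(b,c)$ be the distance to $\Gc_\Lambda$ for the norm $|b|+|c|$. The function $\dd$ is convex and $\dd(0,I)=0$.

\begin{Proposition}\label{hessian}
There is a constant $C=C(d,\Lambda)$ with the following property. Let $S\subset Q$ be a Borel set on which $(b_L,c_L)\in\Gc_\Lambda$ and $\rho$ is absolutely continuous. For all $\kappa,\delta>0$ there exists $N$ such that
\begin{equation}\label{hess}
\rho(S)\le\delta+C\rho\big(S\cap\{|\DD\psi|<\kappa\}\big)+\frac C\kappa\|L\psi\|_\rho+N\|\psi\|_\rho,\qquad\psi\in\Tc.
\end{equation}
\end{Proposition}
\noindent{\bf Proof.} {\it Step 1. Localization.} It is enough to prove \eqref{hess} for $S$ compact in $(0,T)\times\R^d$, and with the additional term $C\int\dd(b_L,c_L)d\rho$ on the right. Indeed, by Lemma \ref{scalar} we can choose $\eta\in\bigcup_N\Dc_N(\rho,L)$ close to $2\cdot1_S-1$. For small $s>0$, put
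\[
\tilde\rho=\tfrac12\big(1+(1-s)\eta\big)\rho.
\]
Then $s\rho/2\le\tilde\rho\le\rho$, so $\tilde\rho$ satisfies \eqref{sub} with another constant. The function $\dd(b_L,c_L)$ is $\rho$-integrable and vanishes on $S$. By dominated convergence, we can thus make $\int\dd(b_L,c_L)d\tilde\rho$ arbitrarily small, and $\tilde\rho(S')$ arbitrarily close to $\rho(S)$ for some compact $S'\subset S\cap\{t>0\}$. The weaker inequality for $(\tilde\rho,S')$ then gives \eqref{hess} for $(\rho,S)$.

\medskip\noindent{\it Step 2. A smooth majorant.} Let $K,K_1,\gamma$ be the constants of Lemma \ref{contact}, and set
\[
k=\lceil2/\gamma\rceil,\qquad\omega=\kappa/(3kK_1).
\]
For $z=(t,x)$, write $C_r(z)=[t,t+r^2]\times\bar B_r(x)$. Take $N=r^{-2}\ge\max(1,2N_0)$ so large that the cylinders $C_r(z)$, for $z$ in a neighborhood of $S$, lie in a compact set $\mathcal K\subset(0,T)\times\R^d$. Fix $\psi\in\Tc$. Choose $O=[\tau,T-\tau]\times\bar B_R$, with $\tau>0$, whose interior contains $\mathcal K$ and such that $\psi$ vanishes near its top and its lateral boundary.

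Let $j_h\geq 0$ be a smooth mollifier in $(t,x)$ of radius $h<\tau$. Following \cite{fig}, we regularize the measure and the coefficients together. On $O$, define
\[
\rho_h=\rho*j_h+h,\qquad(b_h,c_h)\rho_h=\big((b_L,c_L)\rho\big)*j_h+h(0,I),
\]
and let $L_h$ be the operator with coefficients $(b_h,c_h)$. It is smooth and uniformly parabolic on $O$. By \eqref{sub}, its formal adjoint satisfies $L_h^*\rho_h\le N_0\rho_h$.

Let $f=N\psi-L_h\psi$. Choose $F\in C^\infty(O)$, vanishing near the top and the lateral boundary, such that
\[
|f|\le F\le|f|+\omega K\dd(b_h,c_h)+h\ \mbox{ on }O,\qquad F\ge|f|+\omega K\dd(b_h,c_h)\ \mbox{ on }\mathcal K.
\]
Let $U\in C^\infty(O)$ solve $NU-L_hU=F$ and vanish on the top and the lateral boundary \cite[Chapter IV]{lsu}. By the maximum principle, $U\ge|\psi|$. When we integrate $\rho_hL_hU$ by parts on $O$, the boundary terms are nonpositive, because $U\ge0$ and its outer normal derivative is nonpositive. Hence $\int_O\rho_hL_hU\le N_0\int_OU\rho_h$, and so
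\[
N\int_OU\rho_h\le2\int_OF\rho_h.
\]
The derivatives of $\psi$ are Lipschitz, the coefficients of $L$ are integrable, and $\dd$ is convex. By Jensen's inequality, it follows that
\begin{equation}\label{upper}
\limsup_{h\to0}N\int_OU\rho_h\le2\|N\psi-L\psi\|_\rho+2\omega K\int\dd(b_L,c_L)d\rho.
\end{equation}

\medskip\noindent{\it Step 3. A lower bound for $U$.} For $i=1,\dots,k$, let $W_i=U+(i/k)\psi$. Then $0\le W_i\le2U$, and $L_hW_i\le NW_i-\omega K\dd(b_h,c_h)$ on $\mathcal K$. For $z$ near $S$, Lemma \ref{contact} gives
\[
2NU(z)\ge\frac\omega8\Big(1-\frac{|C_r(z)\cap\{|\DD W_i|\le K_1\omega\}|}{\gamma|C_r(z)|}\Big).
\]
At a point where $|\DD\psi|\ge\kappa$, at most one index $i$ satisfies $|\DD W_i|\le K_1\omega$, since two such indices would give $|\DD\psi|\le2kK_1\omega<\kappa$. Averaging over $i$, we find
\[
2NU(z)\ge\frac\omega8\Big(\frac12-\frac{Z(z)}\gamma\Big),\qquad Z(z):=\frac{|C_r(z)\cap\{|\DD\psi|<\kappa\}|}{|C_r(z)|}.
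\]
The function $Z$ is continuous and does not depend on $h$. We integrate against $(1_S\rho)*j_h\le\rho_h$, let $h\to0$ and use \eqref{upper}:
\[
\rho(S)\le\frac2\gamma\int_SZ\,d\rho+\frac{64}\omega\|N\psi-L\psi\|_\rho+64K\int\dd(b_L,c_L)d\rho.
\]
Let $\varrho\in L^1(\R^{d+1})$ be the density of $1_S\rho$, and let $\varrho_r$ be its convolution with the normalized indicator of $C_r(0)$. By Fubini's theorem,
\[
\int_SZ\,d\rho=\int_{\{|\DD\psi|<\kappa\}}\varrho_r\le\rho\big(S\cap\{|\DD\psi|<\kappa\}\big)+\|\varrho_r-\varrho\|_{L^1}.
\]
The last term does not depend on $\psi$, and is at most $\gamma\delta/2$ if $r$ was chosen small enough. This proves the inequality required in Step 1. \qed

\subsection{One splitting}

We now fix a flow satisfying {\bf (H)}, and a Borel injection $\iota:A\to[0,1]$. For a bounded Borel function $H$ on $Q\times A$, set $R_H(t,x)=\int H(t,x,a)\,q(t,x,da)$. We call $H$ a {\it piece} if $H\ge0$, $\inf R_H>0$, and there is a bounded Borel function $G$ on $Q$, its {\it source}, such that
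\begin{equation}\label{piece}
\int H\,\Ac\psi\,dm+\int\psi(0,\cdot)\,d\mu_0=\int G\psi\,dp,\qquad\psi\in\Tc.
\end{equation}
The piece has {\it order} $\eps\in(0,\frac12]$ if $H\ge\eps R_H$. It then has every smaller order too. This condition keeps a fraction of the original mixture in the piece, and prevents its mean covariance from degenerating when the actions are singular. We put
\[
\rho_H=R_H\,p,\qquad q_H=Hq/R_H,\qquad\Sigma_H=\int(|b|+|c|)\,dq_H,
\]
and we denote by $\ell_H(t,x)$ and $\Var_H(t,x)$ the mean and the variance of $\iota$ under $q_H(t,x,\cdot)$. Finally, let $\Gamma_\eps$ be the set of $(t,x)$ at which all nonzero eigenvalues of $\bar c$ are at least $\eps$, and let
\[
S_H^\eps=\Gamma_\eps\cap\{\Var_H\ge2\eps\}\cap\{\Sigma_H\le1/\eps\}.
\]

\begin{Proposition}\label{split}
For each $\eps\in(0,\frac12]$ there is $\lambda_\eps>0$, depending only on $d$ and $\eps$, with the following property. If $H$ is a piece of order $\eps$ with source $G$, and $\delta>0$, there are bounded Borel functions $\Theta$ on $Q\times A$ and $g$ on $Q$ such that:
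\begin{itemize}
\item[\rm(i)] $|\Theta|\le H/2$, and $H\pm\Theta$ are pieces of order $\eps$ with sources $G\pm g$;
\item[\rm(ii)] $\|R_\Theta\|_p\le\delta$;
\item[\rm(iii)] $\int(\iota-\ell_H)\Theta\,dm\ge\lambda_\eps\big(\rho_H(S_H^\eps)-\delta\big)$.
\end{itemize}
\end{Proposition}
\noindent{\bf Proof.} {\it Step 1. Setting aside a fraction of $q$.} Write $H=\eps R_H+(1-\eps)\tilde H$. Then $\tilde H\ge0$ and $R_{\tilde H}=R_H$. Put
\[
\rho=\rho_H,\qquad\tilde m=\tilde Hm,\qquad\tilde q=\tilde Hq/R_H,
\]
so that $q_H=\eps q+(1-\eps)\tilde q$. Introduce the operators
\[
\Bc\psi=\eps\int\Ac\psi\,dq+(1-\eps)\Ac\psi,\qquad L\psi=\int\Bc\psi\,d\tilde q=\int\Ac\psi\,dq_H.
\]
By \eqref{piece}, the pair $(\rho,L)$ satisfies \eqref{sub}. Moreover $c_L\ge\eps\bar c$ and $|b_L|+|c_L|\le\Sigma_H$. The coefficients $(b^\eps,c^\eps)$ of $\Bc$ satisfy
\begin{equation}\label{osc}
\int\big(|b^\eps-b_L|+|c^\eps-c_L|\big)d\tilde q\le2\Sigma_H.
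\end{equation}

\noindent{\it Step 2. The dual inequality.} Let $\phi=\iota-\int\iota\,d\tilde q$ and $S=S_H^\eps$. Since $|\phi|\le1$, we have $\Var_H\le\int\phi^2dq_H\le\eps+\int|\phi|\,d\tilde q$. Hence $\int|\phi|\,d\tilde q\ge\eps$ on $S$. Given $\psi\in\Tc$, define on $Q$
\[
u=\int|\phi+\Bc\psi|\,d\tilde q,\qquad o=\int|\Bc\psi-L\psi|\,d\tilde q.
\]
As $\phi$ has mean zero under $\tilde q$, we have $|L\psi|\le u$, and therefore
\begin{equation}\label{uo}
\eps\le2u+o\quad\mbox{on }S.
\end{equation}
Let $S_1=S\cap\{\det\bar c>0\}$ and $S_2=S\setminus S_1$.

On $S_1$ we have $(b_L,c_L)\in\Gc_{\eps^{-2}}$, and $\rho$ is absolutely continuous by Theorem \ref{ac}. By \eqref{osc}, $o\le2d\eps^{-1}|\DD\psi|$ there.

On $S_2$, alternative (R2) holds $p$-a.e. Thus $c^\eps=c_L=\bar c$ and $b^\eps-b_L\in\mathrm{Range}(\bar c)$, $\tilde q$-a.s. Since $S_2\subset\Gamma_\eps$, \eqref{osc} gives $o\le2\eps^{-3/2}(D\psi\cdot c_LD\psi)^{1/2}$ a.e.\ on $S_2$.

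Take $\kappa=\eps^{5/2}/(4d)$. On the two sets
\[
S_1\cap\{|\DD\psi|<\kappa\}\qquad\mbox{and}\qquad S_2\cap\{D\psi\cdot c_LD\psi<\kappa^2\}
\]
we have $o\le\eps/2$, and so $u\ge\eps/4$ by \eqref{uo}. Each of them thus has measure at most $4\|u\|_\rho/\eps$. We apply Proposition \ref{hessian} to $S_1$ and \eqref{grad} to $S_2$. Since $\|L\psi\|_\rho\le\|u\|_\rho=\|\phi+\Bc\psi\|_{\tilde m}$, we obtain a constant $C_\eps$, depending only on $d$ and $\eps$, and a number $N$ such that
\[
\rho(S)-\delta\le C_\eps\big(\|\phi+\Bc\psi\|_{\tilde m}+N\|\psi\|_\rho\big),\qquad\psi\in\Tc.
\]
By \eqref{dual}, some $\theta_0\in\Dc_N(\tilde m,\Bc)$ satisfies $\int\theta_0\phi\,d\tilde m\ge(\rho(S)-\delta)_+/C_\eps$.

\medskip\noindent{\it Step 3. Definition of $\Theta$.} By Lemma \ref{scalar}, there is $\eta\in\bigcup_{N'}\Dc_{N'}(\rho,L)$ with $\|\eta-\int\theta_0\,d\tilde q\|_\rho\le\delta$. Set
\[
\theta=\tfrac14(\theta_0-\eta),\qquad\Theta=\eps R_{\theta\tilde H}+(1-\eps)\theta\tilde H.
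\]
Then $|\theta|\le\frac12$, so $|\Theta|\le H/2$. Also $R_\Theta=R_{\theta\tilde H}=R_H\int\theta\,d\tilde q$, which gives (ii). Next,
\[
H\pm\Theta=\eps R_{H\pm\Theta}+(1-\eps)(1\pm\theta)\tilde H\ge\eps R_{H\pm\Theta}.
\]
Since $\eta$ does not depend on $a$,
\[
\int\Theta\,\Ac\psi\,dm=\int\theta\,\Bc\psi\,d\tilde m=\frac14\int\theta_0\,\Bc\psi\,d\tilde m-\frac14\int\eta\,L\psi\,d\rho=\int g\psi\,dp
\]
for some bounded $g$ independent of $\psi$. This proves (i). Finally, from $\ell_H=\eps\int\iota\,dq+(1-\eps)\int\iota\,d\tilde q$ we get
\[
\int(\iota-\ell_H)\Theta\,dm=(1-\eps)\int\theta\phi\,d\tilde m=\frac{1-\eps}4\int\theta_0\phi\,d\tilde m,
\]
and (iii) holds with $\lambda_\eps=1/(8C_\eps)$. \qed

\subsection{Construction of the process}

Iterating Proposition \ref{split} leads to the existence theorem.

\begin{Theorem}\label{main}
Every flow satisfying {\bf (H)} has a realization $(X,\alpha)$. More precisely, there are Borel functions $\hat a$ and $\beta$ on $Q\times[0,1]$, and an adapted process $V$ with values in $[0,1]$, such that
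\[
\alpha_t=\hat a(t,X_t,V_t),\qquad dV_t=\beta(t,X_t,V_t)dt,\qquad\E\int_0^T|\beta(t,X_t,V_t)|dt<\infty,
\]
where $V_0$ is uniformly distributed and independent of $X_0$.
\end{Theorem}
\noindent{\bf Proof.} {\it Step 1. Iteration.} Let $\xi_k:[0,1)\to\{-1,1\}$ be the $k$-th Rademacher function. We construct integers $k_n$, numbers $\eps_n$, and functions $H_n(t,x,a,v)$ and $G_n(t,x,v)$, which are constant in $v$ on the dyadic intervals of length $2^{-k_n}$. For each $v$, the function $H_n(\cdot,v)$ will be a piece of order $\eps_n$ with source $G_n(\cdot,v)$.

Start with $k_0=0$, $\eps_0=\frac12$, $H_0=1$ and $G_0=0$. At stage $n$, apply Proposition \ref{split} on each of the finitely many intervals, with $\eps=\eps_n$ and $\delta=4^{-n}$. This gives bounded functions $\Theta_n(t,x,a,v)$ and $g_n(t,x,v)$. Choose $k_{n+1}>k_n$ such that
\begin{equation}\label{fast}
2^{-k_{n+1}}\sup|g_n|\le2^{-n},
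\end{equation}
and set
\[
H_{n+1}=H_n+\xi_{k_{n+1}}\Theta_n,\qquad G_{n+1}=G_n+\xi_{k_{n+1}}g_n.
\]
Finally, let
\[
P_n=\frac1T\int_0^1\rho_{H_n(\cdot,v)}\big(S^{\eps_n}_{H_n(\cdot,v)}\big)dv,
\]
and put $\eps_{n+1}=\eps_n/2$ if $P_n\le\eps_n$, and $\eps_{n+1}=\eps_n$ otherwise.

\medskip\noindent{\it Step 2. The limit measure.} For fixed $(t,x,a)$, the functions $H_n(t,x,a,\cdot)$ are probability densities on $[0,1)$. Each dyadic interval of length $2^{-k_n}$ receives the same mass from all $H_j$ with $j\ge n$. This mass is at most $(3/2)^n2^{-k_n}\le(3/4)^n$. The distribution functions therefore converge uniformly to a continuous one, which defines a kernel $\Pi(t,x,a,dv)$. Let $M=m(dt,dx,da)\Pi(t,x,a,dv)$. Its marginal on $Q\times A$ is $m$. It agrees with $M_n=H_n\,m\otimes dv$ on the $\sigma$-field generated by $(t,x,a)$ and the first $k_n$ binary digits of $v$.

Write $R_n=R_{H_n}$. Then $R_n\ge2^{-n}$ and
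\[
R_{n+1}=R_n\big(1+\xi_{k_{n+1}}R_{\Theta_n}/R_n\big),\qquad|R_{\Theta_n}|/R_n\le\tfrac12.
\]
By (ii), $\|R_{\Theta_n}\|_{p\otimes dv}\le4^{-n}$, and so $\sum_n|R_{\Theta_n}|/R_n<\infty$ a.e. Hence $R_n$ converges in $L^1(p\otimes dv)$ and a.e.\ to a function $R$ which is strictly positive a.e. The marginal of $M$ in $(t,x,v)$ is $R\,p\otimes dv$.

\medskip\noindent{\it Step 3. The action is a function of $(t,x,v)$.} In this step, expectations refer to the probability $M/T$. Let $\mathcal F_n$ be generated by $(t,x)$ and the first $k_n$ digits of $v$. Then $\ell_{H_n}$, $\Var_{H_n}$ and $\Sigma_{H_n}$ are respectively $\E[\iota|\mathcal F_n]$, the conditional variance of $\iota$, and $\E[|b|+|c|\,|\mathcal F_n]$. In particular $\ell_n:=\ell_{H_n}$ is a bounded martingale. By (iii),
\[
\E\big[(\ell_{n+1}-\ell_n)\xi_{k_{n+1}}\big]=\E\big[(\iota-\ell_n)\xi_{k_{n+1}}\big]=\frac1T\int(\iota-\ell_n)\Theta_n\,dm\,dv\ge\lambda_{\eps_n}\Big(P_n-\frac{4^{-n}}T\Big).
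\]
The left side tends to zero. If $\eps_n$ were eventually equal to some $\eps$, the right side would eventually exceed $\lambda_\eps\eps/2$. Hence $\eps_n\to0$, and $P_n\le\eps_n$ for infinitely many $n$. For those $n$, Markov's inequality for $\Sigma_{H_n}$ gives
\[
\E[\Var_{H_n}]\le2\eps_n+P_n+\eps_n\E[|b|+|c|]+p(Q\setminus\Gamma_{\eps_n})/T,
\]
and the right side tends to zero. Thus $\iota(a)=\lim_n\ell_n(t,x,v)$, $M$-a.e. Since $\iota$ has a Borel range and a Borel inverse, $a=\hat a(t,x,v)$ holds $M$-a.e.\ for some Borel function $\hat a$.

\medskip\noindent{\it Step 4. The equation in $(t,x,v)$.} Let $J_n(t,x,v)=\int_0^v\xi_{k_{n+1}}(w)g_n(t,x,w)\,dw$. This function vanishes at $v=0$ and $v=1$, and $|J_n|\le2^{-n}$ by \eqref{fast}. Set $J=\sum_nJ_n$. Multiply \eqref{piece} for $H_n(\cdot,v)$ by $f(v)$, with $f\in C^\infty(\R)$, and integrate in $v$. Since $G_n=\partial_v\sum_{j<n}J_j$, we find
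\[
\int f\,\Ac\psi\,dM_n+\int f'\psi\sum_{j<n}J_j\,dp\,dv+\int_0^1f\,dv\int\psi(0,\cdot)\,d\mu_0=0.
\]
The first term converges to $\int f\,\Ac\psi\,dM$, because $f$ is a uniform limit of dyadic step functions on $[0,1)$ and $\Ac\psi\in L^1(m)$. Put $\beta=J/R$ and $\nu_t=R(t,x,v)\mu_t(dx)dv$. Then $\nu_t$ is a probability for a.e.\ $t$. For $\Psi=f\psi$ we have obtained
\[
\int_0^T\!\!\int\Big(\Ac\Psi\big(t,x,\hat a(t,x,v)\big)+\beta\,\partial_v\Psi\Big)d\nu_t\,dt+\int\Psi(0,\cdot)\,d\mu_0\,dv=0,
\]
where $\Ac$ acts on the variables $(t,x)$. The coefficients of this equation are integrable, by \eqref{flow} and because $\int|\beta|\,d\nu_t\,dt=\int|J|\,dp\,dv<\infty$. By density, it holds for all $\Psi\in C_c^\infty([0,T)\times\R^{d+1})$.

Theorem \ref{super} now gives a continuous process $(X,V)$ with these characteristics, with initial law $\mu_0\otimes dv$, and with law $\nu_t$ at a.e.\ time $t$. The bracket of $V$ is zero, so $dV_t=\beta\,dt$. With $\alpha_t=\hat a(t,X_t,V_t)$, property \eqref{real1} holds, and the image of $dt\otimes d\mathbb P$ under $(t,X_t,\alpha_t,V_t)$ is $M$. As the marginal of $M$ on $Q\times A$ is $m$, we get \eqref{real2} for a.e.\ $t$. By continuity, $X_t\sim\mu_t$ for all $t$. \qed

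\section{Optimality of the regularity condition}

An invertible matrix $J$ acts on characteristics by $(b,c)\mapsto(Jb,JcJ^\top)$, which corresponds to a linear change of coordinates. The image of a law $\pi$ under such a map is called a {\it linear image} of $\pi$. Regularity is preserved by this action.

\begin{Theorem}\label{sharp}
Let $\pi$ be a probability on $\R^d\times\Sp$ with finite mean which is not regular. There is a flow, with coefficients polynomial in $x$, which has no realization and whose local laws are all linear images of $\pi$.

Consequently, let $\mathcal C$ be a class of laws with finite mean which is stable under linear images. All flows with local laws in $\mathcal C$ have a realization if and only if every element of $\mathcal C$ is regular.
\end{Theorem}
\noindent{\bf Proof.} Let $(\bar b,\bar c)$ be the mean of $\pi$, and let $P$ be the orthogonal projection on the range of $\bar c$. This range is a proper subspace. As $c\ge0$, we have $c=PcP$, $\pi$-a.s. There exist a unit vector $e$ with $Pe=0$ and a symmetric matrix $B=PBP$ such that
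\begin{equation}\label{obst}
e\cdot(b-\bar b)-\tr\big(B(c-\bar c)\big)\quad\mbox{is not $\pi$-a.s.\ zero.}
\end{equation}
Otherwise, the choice $B=0$ would give $b-\bar b\in\mathrm{Range}(\bar c)$ a.s., the other choices would then give $c=\bar c$ a.s., and (R2) would hold.

Let $W$ be a Brownian motion, and put
\[
Y_t=\bar bt+\bar c^{1/2}W_t,\qquad\bar X_t=Y_t+\big(Y_t\cdot BY_t-t\,\tr(B\bar c)\big)e,\qquad J(x)=I+2e(Bx)^\top.
\]
Since $Be=0$, we have $\det J(x)=1$ and $B\bar X_t=BY_t$. It\^o's formula gives $d\bar X_t=J(\bar X_t)dY_t$. Take $A=\R^d\times\Sp$ and $q\equiv\pi$, and give the action $a=(b,c)$ the coefficients $(J(x)b,J(x)cJ(x)^\top)$ at the point $x$. With $\mu_t$ the law of $\bar X_t$, these data form a flow whose local laws are linear images of $\pi$.

The function
\[
\psi(t,x)=e\cdot(x-\bar bt)-x\cdot Bx+t\,\tr(B\bar c)
\]
vanishes on the support of $\mu_t$. For any realization we would have $\psi(t,X_t)=0$ for all $t$. The drift of this process would vanish, so that $\Ac\psi=0$ $m$-a.e. But $J^\top(e-2Bx)=e$ and $J^\top BJ=B$, whence
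\[
\Ac\psi=e\cdot(b-\bar b)-\tr\big(B(c-\bar c)\big).
\]
This contradicts \eqref{obst}. The last assertion follows from the first one and Theorem \ref{main}. \qed

\begin{Remark}
The obstruction occurs already for planar martingales. The pair $(W_t,W_t^2-t)$ lies on a moving parabola. Any martingale with the same marginals lies on it too, and this forces the bracket of its first coordinate to be $t$. So its volatility cannot fluctuate.
\end{Remark}

\section{Connection with Markovian projections and mean field problems}

\subsection{A converse to Gy\"ongy's theorem}

For a real martingale, every local law is regular. Either $\bar c>0$, or $c=0$ almost surely. Theorem \ref{main} therefore gives a complete answer to \eqref{question}.

\begin{Corollary}\label{gyongy}
Let $(\mu_t)$ be a weakly continuous family of probabilities on $\R$ with $\int|x|\,d\mu_0<\infty$. Let $\pi_{t,x}$ be a Borel kernel on $[0,\infty)$ whose mean $\bar c(t,x)$ satisfies $\int_0^T\!\int\bar c\,d\mu_t\,dt<\infty$. The following are equivalent.
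\begin{itemize}
\item[\rm(i)] There is a continuous martingale $X$ with $X_t\sim\mu_t$ and $d\langle X\rangle_t=c_t\,dt$ such that, for a.e.\ $t$, the law of $c_t$ given $X_t=x$ is $\pi_{t,x}$.
\item[\rm(ii)] $\partial_t\mu=\frac12\partial_{xx}(\bar c\mu)$ in the sense of distributions.
\end{itemize}
\end{Corollary}
\noindent{\bf Proof.} It\^o's formula shows that (i) implies (ii). Conversely, by (ii) and weak continuity, the data $A=[0,\infty)$, $b=0$, $c=a$ and $q=\pi$ form a flow, and it satisfies {\bf (H)}. Its realization is a true martingale, since $\E\langle X\rangle_T<\infty$. \qed

\begin{Remark}
Taking $\pi_{t,x}=(1-\bar c)\delta_0+\bar c\,\delta_1$, we see that every real It\^o martingale with volatility in $[0,1]$ has the marginals of a martingale with volatility in $\{0,1\}$. Similarly, in $\R^d$, an It\^o martingale with integrable bracket and almost everywhere invertible $\bar c$ has the marginals of a martingale whose covariance has rank one. It suffices to apply Theorem \ref{main} with the uniform law on the matrices $d\,\bar c^{1/2}e_ie_i^\top\bar c^{1/2}$, $1\le i\le d$.
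\end{Remark}

\subsection{Mean field games and McKean--Vlasov control}

Consider the dynamics and the reward
\[
dX_t=b(t,X_t,\mu_t,\alpha_t)dt+\sigma(t,X_t,\mu_t,\alpha_t)dW_t,\qquad\E\Big[\int_0^Tf(t,X_t,\mu_t,\alpha_t)dt+g(X_T,\mu_T)\Big],
\]
in weak formulation, with a given initial law and square integrable controls. A solution of the mean field game is a control which maximizes the reward for fixed $(\mu_t)$ and for which $X_t\sim\mu_t$. In the McKean--Vlasov problem, $\mu_t$ is the law of $X_t$ for every competing control. Write $|\mu|_2^2=\int|x|^2d\mu$ and $w=1+|x|^2+|\mu|_2^2$. We make two assumptions.

\medskip
\noindent{\bf (HG)}\quad The set $A$ is closed in a Euclidean space. The functions $b,\sigma,f,g$ are continuous, for the $2$-Wasserstein distance in $\mu$, and $b,\sigma$ are uniformly Lipschitz in $x$. For some $r>2$ and $C>0$, the initial law has a finite moment of order $r$, and
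\[
|b|^2+|\sigma|^2\le C(w+|a|^2),\qquad|g|\le Cw,\qquad-C(w+|a|^r)\le f\le Cw-|a|^r/C.
\]

\noindent{\bf (HR)}\quad For each $(t,x,\mu)$, the image under $(b,\sigma\sigma^\top)(t,x,\mu,\cdot)$ of any probability on $A$ with finite second moment is regular.

\medskip
Condition {\bf (HR)} holds in each of the following cases.
\begin{itemize}
\item The matrix $\sigma$ is uncontrolled and of any rank, and differences of drifts lie in its range. This includes kinetic models with controlled acceleration and noisy velocity.
\item The drift is uncontrolled and $\sigma\sigma^\top=k(t,x,\mu,a)c_0(t,x,\mu)$, where $c_0$ is invertible and the scalar $k\ge0$ may vanish. For $d=1$ this allows any controlled volatility.
\item The matrix $\sigma\sigma^\top$ is invertible at every point.
\end{itemize}

\begin{Corollary}
Under {\bf (HG)} and {\bf (HR)}, the mean field game has a solution with a strict control, and the McKean--Vlasov problem has a strict optimal control. In both cases the control can be taken of the form $\hat a(t,X_t,V_t)$, as in Theorem \ref{main}.
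\end{Corollary}
\noindent{\bf Proof.} Condition {\bf (HG)} is a case of the standing assumptions of \cite{l15} and \cite{l17}, with exponents $2$ and $r$. By \cite[Theorem 3.6]{l15} and \cite[Theorem 2.2]{l17}, each problem has a solution $(X,\Lambda)$ with a relaxed control $\Lambda_t(da)$. It is optimal among all relaxed controls, which include the strict ones, and it satisfies
\[
\E\Big[\sup_t|X_t|^2+\int_0^T\!\!\int|a|^2\Lambda_t(da)dt\Big]<\infty.
\]
Let $\mu_t$ be the law of $X_t$, and freeze it in the coefficients. The measure $m=\E[dt\,\delta_{X_t}(dx)\Lambda_t(da)]$ defines a flow, which satisfies {\bf (H)} by {\bf (HR)}. Let $(X',\alpha)$ be its realization. Since $X'_t\sim\mu_t$, this pair solves the state equation with its own marginals in the coefficients. The quantities $\E\int_0^T(|b|^2+|\sigma|^2+|\alpha_t|^2)dt$ and the reward depend only on $m$ and $(\mu_t)$. The pair is therefore admissible and has the same reward as $(X,\Lambda)$, so it solves the same problem. \qed

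\section{Conclusion}

We have identified the largest linearly invariant class of local laws for which the Fokker--Planck equation alone ensures the existence of an It\^o process with prescribed marginals and prescribed conditional characteristics. The process is a weak solution. It uses one additional state variable, which cannot be omitted by Remark \ref{memory}, and the construction is not explicit. Theorem \ref{sharp} concerns classes of local laws, and a particular flow which violates {\bf (H)} may still have a realization. A criterion for an individual flow would have to involve the geometry of $(\mu_t)$, and we do not have one. Hypoelliptic systems with fluctuating volatility are the first case to examine. Processes with jumps are also left open.

\appendix
\section*{Appendices}

\section{Two results on Fokker--Planck equations}

The first statement is the superposition principle, see \cite[Remark 2.3 and Theorem 2.5]{tre}.

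\begin{Theorem}\label{super}
Let $(b,c):[0,T)\times\R^n\to\R^n\times\mathbb S^n_+$ be Borel, and let $L=\partial_t+b\cdot D+\frac12\tr(cD^2)$. Let $(\nu_t)$ be a Borel family of probabilities and $\nu^0$ a probability on $\R^n$, such that $\int_0^T\!\int(|b|+|c|)d\nu_t\,dt<\infty$ and
\[
\int_0^T\!\!\int L\Psi\,d\nu_t\,dt+\int\Psi(0,\cdot)\,d\nu^0=0,\qquad\Psi\in C_c^\infty([0,T)\times\R^n).
\]
Then the martingale problem for $L$ has a solution on $C([0,T];\R^n)$ with initial law $\nu^0$ and with law $\nu_t$ at a.e.\ time $t$.
\end{Theorem}

The second one is a consequence of \cite[Theorem 6.3.1]{bkrs}.

\begin{Theorem}\label{ac}
Under the assumptions of Theorem \ref{super}, the measure $dt\,\nu_t(dx)$ is absolutely continuous with respect to Lebesgue measure on the set $\{\det c>0\}$.
\end{Theorem}

\section{A lemma on paraboloids}

The following is a form of the Alexandrov--Krylov--Tso estimate \cite{tso}, proved as in \cite{sav,wan}. The term $\dd$ keeps the contact points away from the region where the operator is degenerate or large. The notation $\dd$ and $C_r(z)$ is that of Section 3.1.

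\begin{Lemma}\label{contact}
There are positive constants $K,K_1,\gamma$, depending only on $d$ and $\Lambda$, with the following property. Let $0<r\le1$ and $\omega>0$. Let $W\ge0$ be smooth on $C_r(z)$, and suppose that
\[
\partial_tW+b\cdot DW+\tfrac12\tr(cD^2W)\le r^{-2}W-\omega K\dd(b,c)\quad\mbox{on }C_r(z),
\]
for some functions $(b,c)$ with values in $\R^d\times\Sp$. Then
\[
r^{-2}W(z)\ge\frac\omega8\Big(1-\frac{|C_r(z)\cap\{|\DD W|\le K_1\omega\}|}{\gamma|C_r(z)|}\Big).
\]
\end{Lemma}
\noindent{\bf Proof.} We may take $z=0$ and assume $W(0)\le\omega r^2/8$. We must show that the set $\{|\DD W|\le K_1\omega\}$ fills a fraction $\gamma$ of the cylinder. For $s\in[r^2/4,r^2/2]$ and $|y|\le r/8$, consider
\[
P(t,x)=\omega\big(s-t-|x-y|^2\big).
\]
We have $P<0\le W$ on the top and the lateral boundary, while $P(0)>W(0)$. Let $t$ be the last time at which $\min_x(W-P)(t,x)\le0$, and let $x$ be a minimum point. Then $(t,x)$ is interior, and at this point
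\[
W=P\le\omega r^2/2,\qquad DW=-2\omega(x-y),\qquad D^2W\ge-2\omega I,\qquad\partial_tW\ge-\omega.
\]
In particular $|DW|\le3\omega$. Set $K_0=(d+3)(1+2\Lambda)$ and $K=K_0(1+2\Lambda)$. Using $|b|+|c|\le2\Lambda+\dd$, we deduce from the differential inequality that
\[
0\le(\partial_tW+\omega)+\tfrac12\tr\big(c(D^2W+2\omega I)\big)\le\omega\big(K_0(1+\dd)-K\dd\big)=\omega K_0(1-2\Lambda\dd).
\]
Hence $\dd\le1/(2\Lambda)$, which implies $c\ge I/(2\Lambda)$. Both terms of the sum are nonnegative, and so
\[
0\le\partial_tW+\omega\le K_0\omega,\qquad0\le D^2W+2\omega I\le4\Lambda K_0\omega I.
\]
Thus $|\DD W|\le K_1\omega$ at the contact point, with $K_1=K_1(d,\Lambda)$.

The parameters are recovered from the contact point by the smooth map
\[
\Xi(t,x)=(s,y),\qquad y=x+\frac{DW}{2\omega},\qquad s=t+\frac W\omega+|x-y|^2.
\]
We have $ds=(1+\partial_tW/\omega)dt-2(x-y)\cdot dy$. The Jacobian of $\Xi$ is therefore
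\[
(1+\partial_tW/\omega)\det\big(I+D^2W/(2\omega)\big),
\]
and at contact points it is bounded in absolute value by $K_2=K_0(2\Lambda K_0)^d$. So $\Xi$ maps the compact set $\{|\DD W|\le K_1\omega,\ |\det\Xi'|\le K_2\}$ onto a set containing $[r^2/4,r^2/2]\times\bar B_{r/8}$. By the area formula, this compact set has measure at least $\gamma|C_r(0)|$, with $\gamma=(4\cdot8^dK_2)^{-1}$. \qed

\begin{thebibliography}{99}
\small
\bibitem{blps} M. Beiglb\"ock, G. Lowther, G. Pammer and W. Schachermayer, Faking Brownian motion with continuous Markov martingales, {\it Finance Stoch.} 28 (2024).
\bibitem{bkrs} V. Bogachev, N. Krylov, M. R\"ockner and S. Shaposhnikov, {\it Fokker--Planck--Kolmogorov Equations}, Amer. Math. Soc., 2015.
\bibitem{bs} G. Brunick and S. Shreve, Mimicking an It\^o process by a solution of a stochastic differential equation, {\it Ann. Appl. Probab.} 23 (2013).
\bibitem{enj} N. El Karoui, D. Nguyen and M. Jeanblanc-Picqu\'e, Compactification methods in the control of degenerate diffusions: existence of an optimal control, {\it Stochastics} 20 (1987).
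\bibitem{eva} L. C. Evans, Some estimates for nondivergence structure, second order elliptic equations, {\it Trans. Amer. Math. Soc.} 287 (1985).
\bibitem{fig} A. Figalli, Existence and uniqueness of martingale solutions for SDEs with rough or degenerate coefficients, {\it J. Funct. Anal.} 254 (2008).
\bibitem{fil} A. F. Filippov, On certain questions in the theory of optimal control, {\it SIAM J. Control} 1 (1962).
\bibitem{gyo} I. Gy\"ongy, Mimicking the one-dimensional marginal distributions of processes having an It\^o differential, {\it Probab. Theory Related Fields} 71 (1986).
\bibitem{hk} K. Hamza and F. Klebaner, A family of non-Gaussian martingales with Gaussian marginals, {\it J. Appl. Math. Stoch. Anal.} (2007).
\bibitem{hl} U. Haussmann and J.-P. Lepeltier, On the existence of optimal controls, {\it SIAM J. Control Optim.} 28 (1990).
\bibitem{jz} B. Jourdain and A. Zhou, Existence of a calibrated regime switching local volatility model and new fake Brownian motions, arXiv:1607.00077.
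\bibitem{kp} I. Kharroubi and H. Pham, Feynman--Kac representation for Hamilton--Jacobi--Bellman IPDE, {\it Ann. Probab.} 43 (2015).
\bibitem{ks} T. Kurtz and R. Stockbridge, Existence of Markov controls and characterization of optimal Markov controls, {\it SIAM J. Control Optim.} 36 (1998).
\bibitem{l15} D. Lacker, Mean field games via controlled martingale problems: existence of Markovian equilibria, {\it Stochastic Process. Appl.} 125 (2015), arXiv:1404.2642.
\bibitem{l17} D. Lacker, Limit theory for controlled McKean--Vlasov dynamics, {\it SIAM J. Control Optim.} 55 (2017), arXiv:1609.08064.
\bibitem{lsz} D. Lacker, M. Shkolnikov and J. Zhang, Inverting the Markovian projection, with an application to local stochastic volatility models, {\it Ann. Probab.} 48 (2020).
\bibitem{lsu} O. Ladyzhenskaya, V. Solonnikov and N. Ural'tseva, {\it Linear and Quasilinear Equations of Parabolic Type}, Amer. Math. Soc., 1968.
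\bibitem{lin} F.-H. Lin, Second derivative $L^p$-estimates for elliptic equations of nondivergent type, {\it Proc. Amer. Math. Soc.} 96 (1986).
\bibitem{ms} S. M\"uller and V. \v Sver\'ak, Convex integration for Lipschitz mappings and counterexamples to regularity, {\it Ann. of Math.} 157 (2003).
\bibitem{ole} K. Oleszkiewicz, On fake Brownian motions, {\it Statist. Probab. Lett.} 78 (2008).
\bibitem{sav} O. Savin, Small perturbation solutions for elliptic equations, {\it Comm. Partial Differential Equations} 32 (2007).
\bibitem{tre} D. Trevisan, Well-posedness of multidimensional diffusion processes with weakly differentiable coefficients, {\it Electron. J. Probab.} 21 (2016).
\bibitem{tso} K. Tso, On an Aleksandrov--Bakel'man type maximum principle for second-order parabolic equations, {\it Comm. Partial Differential Equations} 10 (1985).
\bibitem{wan} Y. Wang, Small perturbation solutions for parabolic equations, {\it Indiana Univ. Math. J.} 62 (2013).
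\end{thebibliography}

\end{document}
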